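\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{indentfirst}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\A{{\mathbb A}}
\def\G{{\mathbb G}}
\def\PP{{\mathbb P}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Sha}{Sha}
\DeclareMathOperator{\Gal}{Gal}

\title{Unirationality of a supersingular K3 surface over a perfect field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
Let $F$ be a perfect field of characteristic $p>2$ and $k$ be an algebraic closure of $F$. A K3 surface $X$ over $F$ is supersingular if $X_k$ has Picard number 22. The discriminant of $NS(X_k)$ is then $-p^{2\sigma}$, where $1\le\sigma\le 10$ is the Artin invariant. An Enriques surface is called supersingular here if its K3 cover is. Jang gave a lattice criterion for a supersingular K3 surface to cover an Enriques surface, and showed that such a cover has $\sigma\le5$ (\cite{J}).

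A unirational K3 surface is supersingular (\cite{Sh1}), and Artin conjectured the converse over $k$ (\cite{A}). Shioda proved this for Kummer surfaces (\cite{Sh2}). The best known result is the following.

\vspace{0.2cm}
\noindent\textbf{Theorem} (\cite{Z})
Over an algebraically closed field, a supersingular K3 surface of Artin invariant at most 9 is unirational. In particular, for $p>3$, so is a supersingular Enriques surface.
\vspace{0.2cm}

A smooth cubic surface with a rational point is unirational over its ground field (\cite{Ko}), and it is natural to ask how far supersingular K3 surfaces behave in the same way. Zou's parametrization is made from a $(-2)$-curve on an auxiliary K3 surface. The class of this curve need not be Galois invariant, so in general it gives a parametrization only over a finite extension of $F$. In this paper we give a different construction, which uses no divisor classes except those coming from an elliptic fibration and a polarization. It therefore works over $F$, even when the Picard number over $F$ is 2.

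An elliptic fibration is not assumed to have a section. Its index is the least positive degree of a divisor on the generic fiber.

\vspace{0.2cm}
\noindent\textbf{Theorem 4.1.}
Let $F$ be a perfect field of characteristic $p>23$ and $X$ be a supersingular K3 surface over $F$. Let $f:X\to\PP^1_F$ be an elliptic fibration with non-constant $j$-invariant, whose index $m$ is prime to $p$. If $p\le 67$, assume also $2m<p$.

(1) $X$ is unirational over $F$ if and only if there is an $F$-morphism $\PP^1\to X$ whose image is not contained in a fiber. In particular, $X$ is unirational over $F$ if $f$ has a section.

(2) There is a finite set $S$ of closed points of $\PP^1_F$ such that $X$ is unirational over every perfect extension of $F$ over which it has a rational point outside $f^{-1}(S)$.
\vspace{0.2cm}

So either the rational points of $X$ lie on finitely many fibers, or $X$ is unirational over $F$. For the K3 cover of an Enriques surface, the condition on the index is automatic. Recall that a field is large if the rational points of a smooth irreducible variety over it are dense as soon as there is one (\cite{P}). Examples are the infinite algebraic extensions of $\mathbb F_p$ and the perfect closure of $\mathbb F_q((s))$.

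\vspace{0.2cm}
\noindent\textbf{Corollary 4.8.}
Let $Y$ be a supersingular Enriques surface over a perfect field $F$ of characteristic $p>23$, with an elliptic fibration over $F$ of non-constant $j$-invariant. Then $Y$ is unirational over $F$ if and only if there is an $F$-morphism $\PP^1\to Y$ whose image is not contained in a fiber. If $F$ is large, this holds if and only if $Y(F)\ne\emptyset$.
\vspace{0.2cm}

Taking for $F$ the perfect closure of a function field, we also get results over $k$ in higher dimension. For instance, take an elliptic K3 surface with a section and non-constant $j$-invariant, and an ordinary elliptic curve. For $p>23$, their Borcea--Voisin Calabi--Yau threefold is unirational if and only if the K3 surface is supersingular (Corollary 4.10).

The proof starts, as Zou's does, from the family of twists of $f$ parametrized by an affine line of Brauer classes (\cite{A}, \cite{BL1}), and from the map to $X$ given by multiplication by $p$. The use of such twists to produce rational curves goes back to Bogomolov and Tschinkel (\cite{BT2}). We observe that the preimage of a point of $X$ in the total space of the family is a rational curve. We then show that the generic twist has a second elliptic fibration over its field of definition, and we move these curves by multiplication maps along it. Using two fibrations in turn is familiar from the study of rational points (\cite{BT1}). The main step is to show that the moved curves sweep out $X$. This is done by comparing two estimates for a self intersection number.

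We do not settle the remaining case $\sigma=10$ of Artin's conjecture. On such a surface every elliptic fibration has index divisible by $p$, so Theorem 4.1 does not apply.

\section{Elliptic fibrations of K3 surfaces}
In this section, we recall the Brauer group of a supersingular K3 surface and prove four lemmas on elliptic fibrations.

Let $\Omega$ be an algebraically closed field of characteristic $p>23$ and $f:Z\to\PP^1$ be an elliptic fibration of a K3 surface over $\Omega$. We use the same letter for a fibration and for the class of its fiber. Let $K=\Omega(u)$ be the function field of the base, $E/K$ be the Jacobian of the generic fiber and $J$ be the minimal model of $E$. The following facts can be found in \cite[Chapter 11]{H}.

The fibration $f$ has no multiple fiber, so $Z$ and $J$ are isomorphic over the completed local ring at each point of $\PP^1$. The surface $J$ is a K3 surface with the same Picard number as $Z$. The class of $Z_K$ lies in the Tate--Shafarevich group $\Sha(E)\simeq\Br(J)$. Conversely, the minimal model of a torsor in $\Sha(E)$ is a K3 surface. The Euler numbers of the singular fibers add up to 24. A pole of order $n$ of the $j$-invariant corresponds to a fiber of type $I_n$ or $I_n^*$. By the Shioda--Tate formula, $n\le21$ in the first case and $n\le 16$ in the second. In particular, $p\nmid n$.

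\begin{thm}[\cite{A}, \cite{BL1}, \cite{BO}]\label{brauer}
Let $q:J\to\Spec F$ be a supersingular K3 surface over a perfect field. The flat sheaf $R^2q_*\mu_p$ is represented by a group scheme whose reduced identity component is isomorphic to $\G_a$. For any algebraically closed field $\Omega\supset F$, the Kummer sequence gives an exact sequence
$$0\to pN^*/pN\to\G_a(\Omega)\to\Br(J_\Omega)\to0,\qquad N=NS(J_k).$$
\end{thm}
Over $k$, see \cite[Theorem 2.2.6]{BL1}. The statement over $F$ follows because $\G_a$ has no non-trivial form over a perfect field. Note that the finite kernel lies in $\G_a(k)$.

\begin{lem}\label{torsion}
If $Z$ is supersingular, $E(K^{sep})$ has no point of order $p$.
\end{lem}
\begin{proof}
Suppose there is such a point. Then $E$ is ordinary, and over $K^{sep}$ it is the Frobenius twist of its quotient by this point. Hence $j(E)\in K^p$. No pole of $j$ has order divisible by $p$, so $j$ is constant. Thus $E$ becomes a constant ordinary elliptic curve $E_0$ over a cover $C\to\PP^1$ of degree at most 6. The group $\Sha(E)[p]$ injects into $H^1(C,E_0)[p]$, which is a quotient of the finite group
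$$H^1(C,E_0[p])=H^1(C,\mu_p)\oplus H^1(C,\Z/p).$$
But $\Sha(E)[p]$ is infinite by Theorem \ref{brauer}.
\end{proof}

Assume $j$ is not constant. Then $E(\bar K)[p]\simeq\Z/p$ acts on $Z_K(\bar K)$. We say an integral curve $D\subset Z$ dominating $\PP^1$ is \emph{$p$-stable} if the finite set $D_K(\bar K)$ is stable under this action.

\begin{lem}\label{square}
If $D$ is $p$-stable and $d=(D,f)$, then
$$(D,D)\ \ge\ \frac{d^2}{1030}-\frac d2-2.$$
\end{lem}
\begin{proof}
We show that $D$ is very singular at the nodes of a fiber over a pole of $j$. Let $n$ be the order of the pole, $s$ be a local parameter there, and $\nu$ be the valuation of an algebraic closure of $\Omega((s))$ with $\nu(s)=1$. Let $\|\alpha\|$ denote the distance from a real number $\alpha$ to $\Z$. The function $\sum_{i=0}^{p-1}\|\alpha+i/p\|$ has period $1/p$ and is concave on $[0,1/p]$. So its minimum is at $\alpha=0$, and
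\begin{equation}\label{avg}
\frac1p\sum_{i=0}^{p-1}\|\alpha+i/p\|\ \ge\ c:=\frac{p^2-1}{4p^2}.
\end{equation}

First assume the fiber is of type $I_n$. Over $\Omega[[s]]$, $Z$ is the minimal regular model of a Tate curve $\G_m/q^{\Z}$ with $\nu(q)=n$. Let $w$ be the coordinate of $\G_m$. The completed local ring at the $i$-th node is $\Omega[[x,y]]$, where $x=w/s^i$ and $y=s^{i+1}/w$. A point with $i<\nu(w)<i+1$ specializes to this node and has $\min(\nu(x),\nu(y))=\|\nu(w)\|$. Hence a formal branch of $D$ of degree $e$ over $\Omega[[s]]$ contributes $e\|\nu(w)\|$ to the sum of the multiplicities of $D$ at the nodes.

All geometric points of $D_K$ have the same length. Therefore this sum is $d$ times the average of $\|\nu(w)\|$ over $D_K(\bar K)$. Translation by the $p$-torsion point $q^{1/p}$ adds $n/p$ to $\nu(w)$, and $p\nmid n$. By (\ref{avg}), the multiplicities $\mu_1,\dots,\mu_n$ of $D$ at the nodes satisfy $\sum\mu_i\ge cd$. So $\sum\mu_i^2\ge c^2d^2/21$.

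Now assume the fiber is of type $I_n^*$. Over $\Omega[[\sqrt s]]$, the minimal model $Z'$ has a fiber of type $I_{2n}$. Over $\Omega[[s]]$, $Z$ is the minimal resolution of the quotient of $Z'$ by the involution $(\sqrt s,w)\mapsto(-\sqrt s,w^{-1})$. This involution permutes the $2n$ nodes freely, so the quotient map is \'etale there. We apply the previous computation to the pullback of $D$. It gives $n$ singular points of the fiber of $Z$ at which the multiplicities of $D$ satisfy $\sum\mu_i\ge cd/2$. Since $n\le16$, $\sum\mu_i^2\ge c^2d^2/64$.

In both cases $\sum\mu_i^2\ge d^2/1030$, because $p\ge29$. The points are singular points of one fiber, so $2\sum\mu_i\le d$. Finally
$$(D,D)+2=2p_a(D)\ge\sum\mu_i(\mu_i-1).\qedhere$$
\end{proof}

From now on, $g:Z\to\PP^1$ is a second elliptic fibration, so $(f,g)>0$. The exterior product of the differentials of $f$ and $g$ is a section of $\mathcal O_Z(2f+2g)$.

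\begin{lem}\label{tangent}
If $f$ has non-constant $j$-invariant, this section is not zero.
\end{lem}
\begin{proof}
The saturation of $f^*\Omega^1_{\PP^1}$ in $\Omega^1_Z$ has class $-2f+V_f$. Here $V_f=\sum(m_i-1)\Theta_i$, where $\Theta_i$ runs over the fiber components and $m_i\le6$ is the multiplicity. If the section is zero, then $-2f+V_f=-2g+V_g$, so $(V_f,g)=2(f,g)$.

Let $M_s$ be the largest multiplicity in the fiber $Z_s$. Then $V_f\le\sum_s(1-1/M_s)Z_s$. Kodaira's list shows $1-1/M_s\le e(Z_s)/12$, with strict inequality at a pole of $j$. Since $g$ is nef and $\sum e(Z_s)=24$, we get $(V_f,g)<2(f,g)$. This is a contradiction.
\end{proof}

Let $Z^g$ be the generic fiber of $g$, over the function field $K_g$, and $E^g$ be its Jacobian. Fix a divisor $A$ of degree $e>0$ on $Z^g$. For $a\in\Z$, we define morphisms
\begin{equation}\label{psi}
\theta:Z^g\to E^g,\quad y\mapsto [e\,y-A],\qquad\qquad \psi_a:Z^g\to Z^g,\quad y\mapsto y+a\,\theta(y).
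\end{equation}

\begin{lem}\label{growth}
Assume $Z$ is supersingular and $(g,NS(Z))\subset p\Z$. Let $D\subset Z$ be an integral curve on which $g$ is non-constant and separable, and $D_a$ be its image under $\psi_a$. Then $(D_a,g)\le(D,g)$, and $(D_a,f)\to\infty$ as $a\to\infty$.
\end{lem}
\begin{proof}
The first claim is clear. Let $y\in Z^g(K_g^{sep})$ be a point over the generic point of $D$. We claim that $\theta(y)$ has positive N\'eron--Tate height.

The points of height zero in $E^g(K_g^{sep})$ form a divisible group. Indeed, if $j(E^g)$ is not constant they are the torsion points (\cite[Chapter 6]{L}), and these have order prime to $p$ by Lemma \ref{torsion}. Otherwise $E^g$ becomes a constant curve $E_0$ over $K_g^{sep}$, and they form $E_0(\Omega)$. So if $\theta(y)$ has height zero, then $\theta(y)=eQ$ with $Q\in E^g(K_g^{sep})$, and $\theta(y-Q)=0$. The separable points of $\theta^{-1}(0)$ then form a Galois stable set which is a torsor under $E^g(K_g^{sep})[e]$. By Lemma \ref{torsion}, its cardinality is prime to $p$. This contradicts $(g,NS(Z))\subset p\Z$, and the claim follows.

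The coordinate $u$ of the base of $f$ is a non-constant function on $Z^g$. Hence $P\mapsto\deg u(y+P)$ is a Weil height on $E^g(\Omega(D))$ for a divisor of positive degree. By the claim, $\deg u(\psi_a(y))\to\infty$. This degree equals $(D_a,f)$ times the degree of $D\to D_a$, and the latter is at most $(D,g)$.
\end{proof}

\section{Lattices}
In this section, we find a second elliptic fibration which is defined over the ground field.

Let $N$ be the N\'eron--Severi lattice of a supersingular K3 surface. It is even of signature $(1,21)$, and $N^*/N$ is killed by $p$ (\cite[Chapter 17]{H}). So $pN^*$ is the sublattice of $N$ consisting of the vectors $x$ with $(x,N)\subset p\Z$. If $f,g\in N$ are isotropic and $(f,g)>0$, their orthogonal complement is negative definite. Hence for any $D\in N$,
\begin{equation}\label{hodge}
(D,D)\ \le\ \frac{2(D,f)(D,g)}{(f,g)}.
\end{equation}

Over an algebraically closed field, an isotropic vector like the one constructed below appears in \cite[Section 2]{Z}. What we need is that it can be chosen Galois invariant.

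\begin{prop}\label{second}
Let $\Lambda$ be a perfect field of characteristic $p>23$ with algebraic closure $\Omega$. Let $Z$ be a supersingular K3 surface over $\Lambda$ with an elliptic fibration $f$, and put $N=NS(Z_\Omega)$. Assume $f\in pN^*$, and $Z$ has a divisor over $\Lambda$ of fiber degree $p^2m$ with $m>0$ prime to $p$. Then there is an elliptic fibration $g:Z\to B$ over $\Lambda$, with $B$ a curve of genus 0, such that
$$g\in pN^*\quad\text{and}\quad 0<(f,g)\le pm^2.$$
\end{prop}
\begin{proof}
Let $\Gamma$ be the image of $\Gal(\Omega/\Lambda)$ in $O(N)$. It is a finite group which fixes $f$ and an ample class. So it acts faithfully on a lattice of rank 20, and its order is prime to $p$.

Since $f$ is primitive, there is $w\in N^*$ with $(w,f)=1$. The vector $h_1=\sum_{\gamma\in\Gamma}\gamma(pw)$ is an invariant vector of $pN^*$ with $(h_1,f)=p|\Gamma|$. Let $h_2$ be $p$ times the class of the given divisor. It is an invariant vector of $pN^*$ with $(h_2,f)=p^3m$. A suitable integral combination $h$ of $h_1$ and $h_2$ has $(h,f)=pm'$, where $m'=\gcd(m,|\Gamma|)$. Since $2p$ divides $(h,h)$,
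$$g_0=m'h-\frac{(h,h)}{2p}f$$
is an invariant isotropic vector of $pN^*$, and $(f,g_0)=pm'^2$. Write $g_0=rg_1$ with $r>0$ and $g_1$ primitive in $N$. As $p$ divides $(f,g_1)$, we have $p\nmid r$. Hence $g_1\in pN^*$, $0<(f,g_1)\le pm^2$ and $p^2\nmid(f,g_1)$.

Now we reflect $g_1$ repeatedly in $(-2)$-curves on which it is negative. After finitely many steps we reach a nef class $g$, which is the only nef class in the orbit of $g_1$ under the Weyl group (\cite[Chapter 8]{H}). By this uniqueness, $g$ is $\Gamma$-invariant. Each reflection subtracts a positive multiple of $p$ times a curve. Therefore $g\in pN^*$, $(f,g)\le(f,g_1)$ and $(f,g)\equiv(f,g_1) \pmod{p^2}$. In particular, $(f,g)>0$.

The primitive nef isotropic class $g$ is the fiber class of an elliptic fibration of $Z_\Omega$. A multiple of $g$ is the class of a line bundle on $Z$, so this fibration is defined over $\Lambda$.
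\end{proof}

\section{Unirationality of a supersingular K3 surface}
\begin{thm}\label{main}
Let $F$ be a perfect field of characteristic $p>23$ and $X$ be a supersingular K3 surface over $F$. Let $f:X\to\PP^1_F$ be an elliptic fibration with non-constant $j$-invariant, whose index $m$ is prime to $p$. If $p\le 67$, assume also $2m<p$.

(1) $X$ is unirational over $F$ if and only if there is an $F$-morphism $\PP^1\to X$ whose image is not contained in a fiber. In particular, $X$ is unirational over $F$ if $f$ has a section.

(2) There is a finite set $S$ of closed points of $\PP^1_F$ such that $X$ is unirational over every perfect extension of $F$ over which it has a rational point outside $f^{-1}(S)$.
\end{thm}
\begin{proof}
After an extension of $F$, the index is replaced by a divisor of $m$. So the hypotheses hold over every perfect extension of $F$. Put $K=F(u)$, where $u$ is the coordinate of the base. Let $E/K$ be the Jacobian of the generic fiber $X_K$, and $J$ be its minimal model. It is a supersingular K3 surface over $F$. Let $U\subset\PP^1_F$ be the dense open set over which $J$ has smooth ordinary fibers. We write $E$ also for the elliptic curve $J_U\to U$. Over $U$ there is an exact sequence
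$$0\to E[p]^0\to E[p]\to G\to0,$$
where $G$ is an \'etale form of $\Z/p$ and $E[p]^0$ is its Cartier dual.

Let $q:J\to\Spec F$ be the structure morphism. We have $R^1q_*\mu_p=0$ and $J(F)\ne\emptyset$. So the Leray spectral sequence gives a decomposition
$$H^2(J_T,\mu_p)=H^2(T,\mu_p)\oplus(R^2q_*\mu_p)(T),$$
functorial in the $F$-scheme $T$. Hence the subgroup $\G_a$ of Theorem \ref{brauer} gives a class $\alpha\in H^2(J\times\A^1,\mu_p)$, where $\A^1=\Spec F[t]$. This class is additive, that is, $\alpha_{t+t'}=\alpha_t+\alpha_{t'}$ over $\A^2$.

The first and second direct images of $\mu_p$ under $E\to U$ are $E[p]$ and $\Z/p$. The image of $\alpha$ in $H^0(U\times\A^1,\Z/p)$ vanishes, since it does at $t=0$. So $\alpha$ defines additive classes
$$\xi\in H^1(U\times\A^1,E[p]),\qquad \eta\in H^1(U\times\A^1,G),$$
where $\eta$ is the image of $\xi$. For $c$ in an algebraically closed field $\Omega\supset F$, the image of $\xi_c$ in $H^1(\Omega(u),E)$ is the element of the Tate--Shafarevich group which corresponds to the Brauer class of $\alpha_c$.

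The next lemma is a form of the fact that a general twist has no purely inseparable multisection (cf. \cite{BL2}, \cite{Z}).

\begin{lem}\label{kernel}
For any finite extension $L$ of $k(u)$, the homomorphism $k\to H^1(L,G)$, $c\mapsto\eta_c$, has finite kernel.
\end{lem}
\begin{proof}
It is the composite
$$k\to H^1(U_k,E[p])\to H^1(U_k,G)\to H^1(k(u),G)\to H^1(L,G).$$
The first map has finite kernel by Theorem \ref{brauer}. The kernel of the second is a quotient of $H^1(U_k,E[p]^0)$. The group scheme $E[p]^0$ becomes $\mu_p$ on an \'etale cover $U'\to U_k$ of degree dividing $p-1$. So $H^1(U_k,E[p]^0)$ injects into $H^1(U',\mu_p)$, which is finite by Kummer theory. Since $G$ is finite \'etale, the third map is injective, and the fourth has finite kernel by the inflation--restriction sequence.
\end{proof}

Let $\zeta\in H^1(K,E)$ be the class of $X_K$. It is killed by $m$. Choose $b$ with $bp\equiv1\pmod m$, and let $X'$ be an $E$-torsor of class $b\zeta$. Then $X'/E[p]\simeq X_K$. We twist $X'\times\A^1$ by an $E[p]$-torsor of class $\xi$. This gives an $E$-torsor $\mathcal X$ over $K[t]$, together with an $E[p]$-torsor
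$$\pi:\mathcal X\to X_K\times\A^1.$$
For a field $L\supset K$ and $x\in X_K(L)$, the fiber $\mathcal X_x\to\A^1_L$ is an $E[p]$-torsor. Its quotient $T_x=\mathcal X_x/E[p]^0$ is a $G$-torsor of class $\delta(x)+\eta$, where $\delta(x)\in H^1(L,G)$ comes from the fiber of $X'\to X_K$ over $x$.

\begin{lem}\label{line}
If $L$ is perfect, $T_x$ is isomorphic to $\A^1_L$.
\end{lem}
\begin{proof}
Over $\bar K[t]$, the class $\eta$ is given by an equation $z^p-z=h(t)$. We may assume that all exponents occurring in $h$ are prime to $p$. Suppose $h$ has degree $n>1$. Then $h(t+t')-h(t)-h(t')$ has total degree $n$, which is prime to $p$, so it is not of the form $\varphi^p-\varphi$. This contradicts additivity. Hence $h=\beta t$ with $\beta\in\bar K$.

If $\beta=0$, then $\eta$ is trivial over $L_1[t]$ for some finite extension $L_1$ of $k(u)$, against Lemma \ref{kernel}. So $\beta\ne0$, and over $\bar L$ the curve $T_x$ is the affine line with coordinate $z$. A form of the affine line over a perfect field is trivial.
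\end{proof}

Let $\Lambda$ be the perfect closure of $F(t)$, and $\Omega\supset k$ be an algebraic closure of $\Lambda$. Let $f:Z\to\PP^1_\Lambda$ be the minimal model of the curve $\mathcal X_{\Lambda(u)}$. Over $\Omega(u)$, the class of this curve is the sum of $b\zeta$ and the image of $\xi_t$. Both lie in the Tate--Shafarevich group, so $Z$ is a supersingular K3 surface. The first is killed by $m$. The second has order $p$ by Theorem \ref{brauer}, because $t\notin k$. Therefore every divisor on $Z_\Omega$ has fiber degree divisible by $p$.

The rational map $\pi:Z\dashrightarrow X_\Lambda$ is finite of degree $p^2$ on the generic fibers. So $Z$ has a divisor over $\Lambda$ of fiber degree $p^2m$. Let $g:Z\to B$ be the fibration given by Proposition \ref{second}. We define $\psi_a$ by (\ref{psi}), taking for $A$ the restriction of an ample divisor of $Z$. These maps are defined over $\Lambda$.

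We say an integral curve $D\subset Z_\Omega$ with $(D,f)>0$ is \emph{constant} if $\pi(D)=C_\Omega$ for some integral curve $C\subset X_k$.

\begin{lem}\label{constant}
A constant curve $D$ is $p$-stable. Moreover $f|_D$ is inseparable and $p^2$ divides $(D,f)$.
\end{lem}
\begin{proof}
Let $x$ be the generic point of $C$. We claim that the torsor $T_x$ is not trivial over the field $\Omega(C)\supset k(C)(t)$. Otherwise it has a rational section over $C\times C'$, for some finite cover of curves $C'\to\A^1_k$. By specialization, $\delta(x)+\eta_c=0$ in $H^1(k(C),G)$ for almost all $c\in k$. This contradicts Lemma \ref{kernel}.

A group of affine transformations of $\Z/p$ with no fixed point is transitive. So $T_x$ is irreducible over $\Omega(C)$, and so is the fiber of $\pi$ over the generic point of $C_\Omega$. Hence $D$ is generically the whole set-theoretic preimage of $C_\Omega$. It is therefore $p$-stable, and $D\to C_\Omega$ has separable degree $p$.

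If $f|_D$ were separable, the difference of two points of $D$ over the same geometric generic point of $C_\Omega$ would be a separable point of order $p$ of $E$. This is impossible by Lemma \ref{torsion}. So both the separable and the inseparable degree of $f|_D$ are divisible by $p$.
\end{proof}

\begin{lem}\label{move}
Let $D$ be a constant curve. Then $g|_D$ is non-constant and separable. For all large $a$, the curve $D_a=\psi_a(D)$ has $(D_a,f)>0$ and is not constant.
\end{lem}
\begin{proof}
By Lemma \ref{tangent}, the exterior product of the differentials of $f$ and $g$ has a zero divisor $R$ of class $2f+2g$. This divisor is defined over $\Lambda$. Suppose $g|_D$ is constant or inseparable. Then the differentials of both $f|_D$ and $g|_D$ vanish, so $D$ is a component of $R$.

Assume first $2m<p$. The sum $D_0$ of the Galois conjugates of $D$ satisfies $D_0\le R$. The group $\Gal(\Omega/\Lambda)$ surjects onto $\Gal(k/F)$. So $\pi_*D_0$ is a multiple of the sum of the $\Gal(k/F)$-conjugates of $C$, and $m$ divides $(D_0,f)$. By Lemma \ref{constant}, so does $p^2$. Therefore
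$$p^2m\le(D_0,f)\le(R,f)=2(f,g)\le2pm^2,$$
which is a contradiction.

Assume next $p>67$, and put $d=(D,f)$. We have $(D,g)\le(R,g)=2(f,g)$, so (\ref{hodge}) gives $(D,D)\le4d$. But $d\ge p^2\ge71^2$, and then Lemma \ref{square} gives $(D,D)>4d$. This proves the first assertion.

Now Lemma \ref{growth} applies to $D$. Thus $d_a=(D_a,f)$ tends to infinity, and by (\ref{hodge}),
$$(D_a,D_a)\le\frac{2(D,g)}{(f,g)}\,d_a.$$
If $D_a$ is constant, Lemmas \ref{constant} and \ref{square} give
$$(D_a,D_a)\ge\frac{d_a^2}{1030}-\frac{d_a}2-2.$$
The two bounds are incompatible when $d_a$ is large.
\end{proof}

\begin{lem}\label{generic}
Let $L$ be a perfect field of transcendence degree 1 over $F$. Let $x\in X(L)$ be a point with $u(x)$ transcendental over $F$. Then there is a morphism $\PP^1_L\to X_L$ whose composite with $X_L\to X$ is dominant. Its image is not contained in a fiber of $f$.
\end{lem}
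\begin{proof}
By Lemma \ref{line}, $T_x=\Spec L[z]$ for some $z$. Let $M$ be the perfect closure of $L(z)$. The map $\mathcal X_x\to T_x$ is finite, radicial and surjective. So the generic point of $T_x$ lifts to a point $y\in\mathcal X(M)$. The element $t(y)$ is transcendental over $L$. Hence $M$ is an algebraic extension of $\Lambda(u)$, and $y\in Z(M)$ lies over the generic point of a curve in $Z$. Let $D$ be a component of this curve over $\Omega$. Since $\pi(y)=x$ lies on a curve of $X$, the curve $D$ is constant.

By Lemma \ref{move}, $y$ lies on the generic fiber of $g$, so $\psi_a(y)\in Z(M)$ is defined. For large $a$ this point lies on the generic fiber of $f$. So we obtain a point
$$x'=\pi(\psi_a(y))\in X(M).$$
If $x'$ lay on a curve of $X$, then $D_a$ would be constant. Hence for large $a$, $x'$ lies over the generic point of $X$. As $L$ is perfect, $x'$ is defined over $L(z^{1/p^n})$ for some $n$, and it gives the required morphism.

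Finally, $u(x')$ is transcendental over $F$. So a fiber containing the image would be a smooth curve of genus 1. The morphism would then be constant, that is, $x'\in X(L)$. This is impossible because $L$ has transcendence degree 1.
\end{proof}

We now prove (1). A morphism $\PP^1\to X$ as in the statement gives a point $x\in X(L)$, where $L$ is the perfect closure of a rational function field $F(r)$. By Lemma \ref{generic}, $F(X)$ embeds over $F$ into $L(z)$. The field $F$ is perfect and $F(X)$ is finitely generated. So the image lies in $F(r^{1/p^n},z)$ for some $n$, and $X$ is unirational over $F$.

Conversely, assume $F(X)\subset F(r,z)$. For large $n$, the non-constant function $u$ restricts to a non-constant function on the curve $z=r^n$, and the rational map to $X$ is defined at the generic point of this curve. This gives the required morphism $\PP^1\to X$.

To prove (2), let $x$ be a point of the scheme $X$ over the generic point of $\PP^1_F$, and $L$ be the perfect closure of its residue field. We claim there is a morphism $\PP^1_L\to X_L$ whose image is not in a fiber. If $x$ is the generic point of a curve, this is Lemma \ref{generic}. If $x$ is the generic point of $X$, we choose $h\in F(X)$ algebraically independent of $u$, and apply Lemma \ref{generic} with the perfect closure of $F(h)$ in place of $F$.

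This morphism spreads out. There are a dense open subset $V_x$ of the closure of $x$, a finite radicial surjection $V'_x\to V_x$, and a morphism $\PP^1\times V_x'\to X$ such that $f$ is non-constant on each $\PP^1\times\{v\}$. A point of $V_x$ with values in a perfect field $F'$ lifts to $V'_x$. By (1), $X$ is then unirational over $F'$. We apply this to the generic point of $X$, and then to the generic points of the finitely many horizontal curves outside the resulting open set. The points not covered lie in finitely many fibers, and (2) follows.
\end{proof}

\begin{cor}\label{large}
Let $X$ be as in Theorem \ref{main}. If $F$ is large, $X$ is unirational over $F$ if and only if $X(F)\ne\emptyset$. If $F=\mathbb F_q$, then $X$ is unirational over $\mathbb F_{q^n}$ for all sufficiently large $n$.
\end{cor}
\begin{proof}
Over a large field, $X(F)$ is dense if it is not empty. Over $\mathbb F_q$, the Lang--Weil estimate gives an $\mathbb F_{q^n}$-point outside $f^{-1}(S)$ for all large $n$. So both statements follow from Theorem \ref{main} (2).
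\end{proof}

\begin{cor}\label{enriques}
Let $Y$ be a supersingular Enriques surface over a perfect field $F$ of characteristic $p>23$, with an elliptic fibration over $F$ of non-constant $j$-invariant. Then $Y$ is unirational over $F$ if and only if there is an $F$-morphism $\PP^1\to Y$ whose image is not contained in a fiber. If $F$ is large, this holds if and only if $Y(F)\ne\emptyset$.
\end{cor}
\begin{proof}
Both conditions are necessary, as in the proof of Theorem \ref{main}. The K3 cover $\rho:X\to Y$ is defined over $F$ up to a quadratic twist. The pullback of $\rho$ to $\PP^1_F$, or to an $F$-point, comes from an \'etale double cover of $\Spec F$. So we can choose the twist such that the given curve or point lifts to $X$. Then $X(F)\neq\emptyset$, and Stein factorization gives an elliptic fibration $f:X\to\PP^1_F$ with non-constant $j$-invariant. By Theorem \ref{main} and Corollary \ref{large}, it is enough to show that its index is at most 12.

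The numerical lattice of $Y_k$ is the even unimodular lattice of signature $(1,9)$. The fiber class of $Y$ is $2\varphi$ with $\varphi$ primitive, and $f=\rho^*\varphi$ (\cite{CD}). The set $\{x:(x,\varphi)=1\}/\Z\varphi$ is an affine space under $\varphi^\perp/\Z\varphi\simeq E_8$. The Galois group acts on it through a finite subgroup of $E_8\rtimes O(E_8)$, which is the affine Weyl group of $E_8$. Such a subgroup fixes a vertex of an alcove. The coefficients of the highest root are at most 6, so this vertex has a denominator $e\le6$.

Thus there is an integral class $x$ with $(x,\varphi)=e$ which is Galois invariant modulo $\varphi$. It is in fact invariant, since $(x,x)$ is preserved. As $X(F)\ne\emptyset$, $\rho^*x$ is the class of a divisor over $F$. Its fiber degree is $2e\le12$.
\end{proof}

\begin{cor}\label{family}
Let $k$ be an algebraically closed field of characteristic $p>23$ and $W\to V$ be a dominant morphism of varieties over $k$, with $V$ unirational. Assume the generic fiber is birational to a supersingular K3 surface over $k(V)$ which has an elliptic fibration with a section and non-constant $j$-invariant. Then $W$ is unirational.
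\end{cor}
\begin{proof}
Embed $k(V)$ into a rational function field $k(s_1,\dots,s_n)$, and let $F$ be the perfect closure of the latter. By Theorem \ref{main}, $k(W)$ embeds into $F(r,z)$. This field is an increasing union of rational function fields over $k$.
\end{proof}

Let $X$ be an elliptic K3 surface over $k$ with a section, and $\iota$ be the involution which acts by $-1$ on the fibers. For an elliptic curve $A$, blowing up the singular curves of $(X\times A)/(\iota,-1)$ gives a Calabi--Yau threefold $W(X,A)$, the Borcea--Voisin threefold (\cite{Bo}, \cite{V}).

\begin{cor}\label{bv}
Assume $p>23$ and the $j$-invariant of $X$ is not constant. If $X$ is supersingular, $W(X,A)$ is unirational for every $A$. If $A$ is ordinary, the converse also holds.
\end{cor}
\begin{proof}
The generic fiber of $W(X,A)\to A/\{\pm1\}=\PP^1$ is the twist of $X$ by $\iota$. Since $\iota$ preserves the fibration and the zero section, Corollary \ref{family} applies.

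Conversely, assume $X$ is not supersingular. Being elliptic, it has finite height (\cite{A}), so $H^2_{cris}(X)$ has a slope less than 1. This slope occurs in the part where $\iota=-1$, because $X/\iota$ is rational. If $A$ is ordinary, $H^1_{cris}(A)$ has slope 0. By the K\"unneth formula, $H^3_{cris}(W(X,A))$ has a slope less than 1. This cannot happen for a smooth projective unirational variety (\cite{E}).
\end{proof}

\begin{rem}
The assumption on the $j$-invariant is essential to our argument, since Lemma \ref{square} rests on the Tate uniformization. We also do not know whether a single rational point on $f^{-1}(S)$ is enough for unirationality over an arbitrary perfect field. For Artin invariant 10 the construction fails at its first step. The class $\zeta$ then has order $p$ over $k(u)$, and the Tate--Shafarevich group is killed by $p$. So no twist of the fibration which is a K3 surface maps to $X$ by multiplication by $p$.
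\end{rem}

\end{document}
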